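# Variational Bounds with Dynamical Self-Energies for Interacting Electrons

Claude

*Autonomous unpublished manuscript*

**Abstract.** A closed-form functional of a frequency-dependent trial self-energy is shown to be an upper bound on the grand potential of the half-filled Hubbard model. The bound holds on every bipartite lattice with real hopping, at all interaction strengths and temperatures. Its optimum is exact through third order in the interaction. It is also exact through third order in the hopping around the atomic limit. As a special case we prove that the self-consistent second-order approximation, which is conserving in the sense of Baym, never lies below the exact grand potential. At strong coupling we obtain an explicit bound from a self-energy of the Hubbard-I type. We show that the self-consistent sum of ring diagrams is not an upper bound in general. The derivation rests on a Pfaffian form of the perturbation series and on an interpolation inequality for Pfaffians.

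## I. Introduction

A mean-field theory is most useful when one knows on which side of the exact answer it lies. For interacting electrons this is known for the static theories. The Hartree-Fock grand potential is an upper bound [1], and the strong-coupling theory of Janiš and Vollhardt is a lower bound [2].

Janiš and Schlipf [3] added dynamical fluctuations to both theories by a linked cluster expansion in $d=\infty$. Their main result is a fully self-consistent sum of ring diagrams that can be attached to either mean field and is thermodynamically consistent. Once the rings are added, however, no inequality relates the result to the exact grand potential. Moreover, their strong-coupling theory does not reproduce the atomic limit, and the iterations of their weak-coupling theory run into a pole of the two-particle function.

The lack of an inequality is shared by Baym's conserving approximations [4], by the fluctuation-exchange approximation [5], by dynamical mean-field theory on a finite-dimensional lattice [6] and by self-energy-functional theory [7]. All of them rest on a stationarity principle. Attempts to make this principle convex have not produced a bound [8,9], and Potthoff lists the possibility of strict upper bounds as an open problem [10]. Feynman's inequality for retarded trial actions [11] needs a positive measure, which the Grassmann integral does not provide. Rigorous upper bounds beyond Hartree-Fock have been derived from correlated trial states in asymptotic regimes such as low density or mean-field scaling [12]. We know of no conserving approximation with a dynamical self-energy that has been proved to be a bound.

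Here we construct a dynamical theory that is a bound, for the half-filled Hubbard model on a bipartite lattice. As in Ref. [3], the self-energy consists of a strong-coupling part and a part due to dynamical fluctuations. The new grand potential, Eq. (16), lies above the exact one for every choice of these two parts. It is valid in any dimension and admits nonlocal self-energies. Its optimum is exact through third order around both solvable limits.

Two ideas are taken from earlier work. At electron-hole symmetry each term of the perturbation series is the fourth power of a Pfaffian. This structure is known for the symmetric Anderson model [13], and the antisymmetry behind it is used in Monte Carlo simulations on bipartite lattices [14]. Interpolation between the exponents 1 and 2 was used by Carlen, Lieb and Loss to bound permanents [15]. The Pfaffian inequality of Sec. III and its application to the grand potential are, to our knowledge, new.

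Section II puts the perturbation series into Pfaffian form. Section III introduces trial Pfaffians, and Sec. IV derives the bound. In Sec. V we specialize it to weak coupling, to strong coupling and to local self-energies. In Sec. VI we determine its leading error and compare it with the ring diagrams. Two proofs are given in the Appendices.

## II. Pfaffian form of the perturbation expansion

We consider $N$ sites with sublattice signs $\eta_x=\pm1$ and the Hamiltonian

$$
H=\sum_{x,y,\sigma}h_{xy}c^\dagger_{x\sigma}c_{y\sigma}+U\sum_x\left(n_{x\uparrow}-\tfrac12\right)\left(n_{x\downarrow}-\tfrac12\right).\tag{1}
$$

The matrix $h$ is real and symmetric and connects only opposite sublattices, so that $\eta h\eta=-h$. Nothing else is assumed about the lattice.

We write $T=1/\beta>0$, $Z=\mathrm{Tr}\,e^{-\beta H}$ and $\Omega=-T\ln Z$. The values at $U=0$ are $Z_0$ and $\Omega_0$. With the interaction written as in (1), $\Omega_0$ is also the paramagnetic Hartree-Fock potential. Equation (4) below shows that $\Omega$ is even in $U$, so we take $U>0$.

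We call a kernel $Q_{xy}(\tau)$ *admissible* if it is real, bounded, antiperiodic with period $\beta$, continuous for $0<\tau<\beta$, and obeys the electron-hole symmetry

$$
Q_{yx}(-\tau)=-\eta_x\eta_yQ_{xy}(\tau).\tag{2}
$$

Its Fourier transform is $Q(i\omega_n)=\int_0^\beta d\tau\,e^{i\omega_n\tau}Q(\tau)$, with $\omega_n=(2n+1)\pi T$.

The free propagator is $G^0(\tau)=-e^{-\tau h}(1+e^{-\beta h})^{-1}$ for $0<\tau<\beta$. It is admissible because $\eta h\eta=-h$. At $\tau=0$ we define it as the mean of its one-sided limits. Then $G^0_{xx}(0)=0$, which accounts for the subtraction of $\frac12$ in (1).

Let $i=(x_i,\tau_i)$ denote a space-time point and put $\int di=\sum_{x_i}\int_0^\beta d\tau_i$. The Dyson series and Wick's theorem for each spin give

$$
\frac{Z}{Z_0}=\sum_{k\ge0}\frac{(-U)^k}{k!}\int d1\cdots dk\,\Big(\det\big[G^0_{x_ix_j}(\tau_i-\tau_j)\big]_{i,j=1}^k\Big)^2.\tag{3}
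$$

The determinant is a time-ordered thermal average of $k$ operators of norm $\frac12$. By Hölder's inequality for traces its modulus is at most $2^{-k}$.

By (2), the real matrix $K_{ij}=G^0_{x_ix_j}(\tau_i-\tau_j)\,\eta_{x_j}$ is antisymmetric. Its determinant vanishes for odd $k$ and is the square of a Pfaffian for even $k$. Hence

$$
\frac{Z}{Z_0}=\sum_{k\ \mathrm{even}}\frac{U^k}{k!}\int d1\cdots dk\,\big(\mathrm{Pf}\,[K_{ij}]_{i,j=1}^k\big)^4.\tag{4}
$$

To work with finite matrices we restrict the times to the grid $0,\delta,\dots,(L-1)\delta$, where $\delta=\beta/L$. Let $J$ be the resulting set of $NL$ points. For a matrix $K$ and a set $X$ we denote the principal submatrix by $K_X$. Its Pfaffian is 1 if $X$ is empty and 0 if $|X|$ is odd. Define

$$
Z_L=\sum_{X\subset J}(U\delta)^{|X|}(\mathrm{Pf}\,K_X)^4.\tag{5}
$$

The terms with $|X|=k$ form a Riemann sum for the $k$th term of (4), and this sum is at most $(U\beta N/4)^k/k!$. Dominated convergence gives $Z_L\to Z/Z_0$ as $L\to\infty$.

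## III. General formalism of trial Pfaffians

The sum (5) is the fourth power of the $\ell^4$ norm of a vector of Pfaffians. A norm can be bounded from below by the overlap with a trial vector. We choose a trial vector that also consists of Pfaffians, because the overlap is then known in closed form.

For complex antisymmetric matrices $A$ and $B$ on a finite ordered set $I$, the minor summation formula [16] reads

$$
\Big(\sum_{X\subset I}\mathrm{Pf}A_X\,\mathrm{Pf}B_X\Big)^2=\det(1-AB).\tag{6}
$$

Up to an overall sign, the sum is the expansion of the Pfaffian of $\left(\begin{smallmatrix}A&1\\-1&-B\end{smallmatrix}\right)$.

It remains to control the dual $\ell^{4/3}$ norm of the trial vector. Let $I_1,\dots,I_r$ be disjoint subsets of $I$, called blocks, which need not cover $I$. We allow trial matrices $B=C+D$ with the following structure:

- If $i$ and $j$ lie in the same block $I_b$, then $C_{ij}=c_b\,\mathrm{sgn}(i-j)$ and $D_{ij}=0$.
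- For all other pairs, $C_{ij}=0$ and $D_{ij}=-D_{ji}$ is arbitrary.

The part $C$ will describe the atomic limit and the part $D$ the dynamical fluctuations. Put

$$
R=\prod_b\cosh\big(|I_b|\,|c_b|^{2/3}\big)\,\exp\Big(\sum_{i<j}|D_{ij}|^{4/3}\Big).\tag{7}
$$

In Appendix A we prove that, for every family of numbers $a_X$,

$$
\Big|\sum_Xa_X\,\mathrm{Pf}B_X\Big|^4\le R^3\sum_X|a_X|^4.\tag{8}
$$

Choosing $a_X=\mathrm{Pf}A_X$ and using (6), we obtain for real $A$ and $B$

$$
\sum_X(\mathrm{Pf}A_X)^4\ \ge\ R^{-3}\,\big[\det(1-AB)\big]^2.\tag{9}
$$

The determinant will become the usual trace-log term of a free-energy functional. The factor $R^{-3}$ supplies the remaining terms.

## IV. Upper bound on the grand potential

The variational quantities are two numbers, $0\le V\le U$ and $m\ge0$, and an admissible kernel $\Delta\Sigma$. We set $\Delta\Sigma(0)=0$, which affects no integral. With $u^2=\sqrt{Vm^3}$ the trial self-energy is

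$$
\Sigma_{xy}(\tau)=-\frac{u^2}{8}\,\delta_{xy}\,\mathrm{sgn}\,\tau+\Delta\Sigma_{xy}(\tau)\quad(|\tau|<\beta),\qquad
\Sigma(i\omega_n)=\frac{u^2}{4i\omega_n}+\Delta\Sigma(i\omega_n).\tag{10}
$$

The pole has the form of the atomic self-energy. The parameter $V$ is the share of the interaction that is assigned to it. We also define

$$
W_{xy}=U^2-\delta_{xy}V^2.\tag{11}
$$

If $V=U$, we require $\Delta\Sigma_{xx}=0$ and omit the terms with $x=y$ wherever $W_{xy}$ appears in a denominator.

We first split each interaction vertex into two species. Let $I=J\times\{1,2\}$, with weights $w_1=V\delta$ and $w_2=(U-V)\delta$. Define the $|J|\times|I|$ matrix $P$ and the antisymmetric matrix $A$ by

$$
P_{i,(j,a)}=\delta_{ij}w_a^{1/4},\qquad A=P^{\mathsf T}KP .
$$

If $X\subset I$ contains both copies of a point, two rows of $A_X$ are linearly dependent and its Pfaffian vanishes. Otherwise $(\mathrm{Pf}A_X)^4$ equals the corresponding $(\mathrm{Pf}K)^4$ times the product of the weights. Since $w_1+w_2=U\delta$,

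$$
\sum_{X\subset I}(\mathrm{Pf}A_X)^4=Z_L.\tag{12}
$$

Next we choose the trial matrix. For each site $x$, the block $I_x$ consists of the $L$ points of species 1 on that site, ordered by time. We take

$$
c_x=-\eta_x\Big(\frac{m\delta}{4}\Big)^{3/2},\qquad
D_{(i,a),(j,b)}=(w_aw_b)^{3/4}\,\frac{\eta_{x_i}\Delta\Sigma_{x_ix_j}(\tau_i-\tau_j)}{W_{x_ix_j}},\tag{13}
$$

except that $D=0$ inside a block. The matrix $D$ is antisymmetric by (2).

For fixed $i$ and $j$, the sum of $w_aw_b$ over the pairs of species not inside a block equals $\delta^2W_{x_ix_j}$. In addition $w_1^{1/2}c_x=-\eta_x\delta^2u^2/8$. These two relations give

$$
(PBP^{\mathsf T})_{ij}=\delta^2\,\eta_{x_i}\Sigma_{x_ix_j}(\tau_i-\tau_j).
$$

Moving $P^{\mathsf T}$ cyclically inside the determinant and using $\eta_x^2=1$, we find

$$
\det(1-AB)=\det\big(1-\delta^2G^0\Sigma\big),\tag{14}
$$

where $G^0$ and $\Sigma$ are read as matrices on $J$. The first of the two relations also gives

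$$
\ln R=N\ln\cosh\frac{\beta m}{4}+\frac{\delta^2}{2}\sum_{i,j\in J}W_{x_ix_j}^{-1/3}\,\big|\Delta\Sigma_{x_ix_j}(\tau_i-\tau_j)\big|^{4/3}.\tag{15}
$$

We insert (12), (14) and (15) into (9) and let $L\to\infty$. The sum in (15) tends to an integral. The matrices $\delta G^0$ and $\delta\Sigma$ represent integral operators with step-function kernels. These converge in Hilbert-Schmidt norm to the convolutions with $G^0$ and $\Sigma$, so their product converges in trace norm. The Fredholm determinant is continuous in that norm [17]. Hence (14) tends to $\prod_n\det[1-G^0(i\omega_n)\Sigma(i\omega_n)]$.

Taking logarithms, we arrive at the main result.

*For the model (1), all $U>0$ and $T>0$, and every choice of $V$, $m$ and $\Delta\Sigma$ as above,*

$$
\begin{aligned}
\Omega\le F[V,m,\Delta\Sigma]\equiv\Omega_0&-2T\sum_n\ln\big|\det\big[1-G^0(i\omega_n)\Sigma(i\omega_n)\big]\big|\\
&+3NT\ln\cosh\frac{\beta m}{4}+\frac32\sum_{x,y}W_{xy}^{-1/3}\int_0^\beta d\tau\,|\Delta\Sigma_{xy}(\tau)|^{4/3}.
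\end{aligned}\tag{16}
$$

No smallness of $U$ and no self-consistency has been used. An unconverged self-energy therefore gives a valid bound, and of two trial self-energies the one with the lower $F$ is closer to the exact grand potential. The inequality holds for each finite lattice and each $T$. It therefore survives the thermodynamic limit, the limit $T\to0$ and the limit $d\to\infty$ whenever they exist.

## V. Self-consistent theories at weak and strong coupling

Let $G(i\omega_n)=[i\omega_n-h-\Sigma(i\omega_n)]^{-1}$. In frequency space the symmetry (2) reads $Q(-i\omega_n)^{\mathsf T}=-\eta Q(i\omega_n)\eta$, and $G$ inherits it from $\Sigma$. The variation of the trace-log term in (16) is therefore

$$
2\sum_{x,y}\int_0^\beta d\tau\,G_{yx}(-\tau)\,\delta\Sigma_{xy}(\tau)=-2\sum_{x,y}\eta_x\eta_y\int_0^\beta d\tau\,G_{xy}(\tau)\,\delta\Sigma_{xy}(\tau).\tag{17}
$$

Stationarity of $F$ with respect to $\Delta\Sigma$ gives

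$$
\Delta\Sigma_{xy}(\tau)=W_{xy}\,\eta_x\eta_y\,G_{xy}(\tau)^3=-W_{xy}\,G_{xy}(\tau)^2\,G_{yx}(-\tau).\tag{18}
$$

This is the second-order skeleton diagram, with $U^2$ replaced by $U^2-V^2$ in its local part. Unlike the ring self-energy, it has no two-particle denominator.

### A. Weak coupling

For $V=m=0$, Eq. (18) is the self-consistent second-order approximation, also called second Born or GF2 [4,18]. Its Baym functional is

$$
\Omega_2=\Omega_0-2T\sum_n\Big\{\ln\big|\det[1-G^0\Sigma]\big|+\mathrm{tr}\,(\Sigma G)\Big\}-\frac{U^2}{2}\sum_{x,y}\int_0^\beta d\tau\,G_{xy}(\tau)^2G_{yx}(-\tau)^2.\tag{19}
$$

The modulus is immaterial, since opposite frequencies give complex conjugate determinants.

At a solution of (18), the last two terms of (19) add up to $(2-\frac12)U^2\sum_{x,y}\int G_{xy}^4$. This equals the last term of (16), because $|\Sigma_{xy}|^{4/3}=U^{8/3}G_{xy}^4$. Thus $\Omega_2=F[0,0,\Sigma]$, and we conclude:

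*Every admissible solution of the self-consistent second-order equations satisfies*

$$
\Omega\le\Omega_2.\tag{20}
$$

Appendix B shows that a solution with a positive spectral function exists for all $U$ and $T$. We thus have a theory that is conserving, has the Herglotz property and is an upper bound in the whole parameter range.

Equations with this cubic self-energy are known to be exact for the Sachdev-Ye-Kitaev model with a large number of flavours [19]. Inequality (20) instead concerns the Hubbard model itself, with no large parameter.

### B. Strong coupling

Now take $V=U$ and $\Delta\Sigma=0$. Each eigenvalue $\epsilon_k$ of $h$ splits into $E_k^\pm=\frac12\big(\epsilon_k\pm\sqrt{\epsilon_k^2+u^2}\,\big)$. The product formula for the hyperbolic cosine gives

$$
\prod_n\Big[1-\frac{u^2}{4i\omega_n(i\omega_n-\epsilon_k)}\Big]=\frac{\cosh(\beta E_k^+/2)\,\cosh(\beta E_k^-/2)}{\cosh(\beta\epsilon_k/2)}.
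$$

Since $\mathrm{tr}\,h=0$, we have $\Omega_0=-2T\sum_k\ln[2\cosh(\beta\epsilon_k/2)]$. For every $m\ge0$, with $u^2=\sqrt{Um^3}$, Eq. (16) becomes

$$
\Omega\le-2T\sum_k\ln\Big[\cosh\frac{\beta\epsilon_k}{2}+\cosh\frac{\beta\sqrt{\epsilon_k^2+u^2}}{2}\Big]+3NT\ln\cosh\frac{\beta m}{4}.\tag{21}
$$

For $m=U$ the self-energy is $U^2/4i\omega_n$, that of the Hubbard-I approximation [20]. At $h=0$ the right-hand side of (21) is then $-NT\ln[4\cosh(\beta U/4)]$. This is the exact atomic result. It includes the entropy $\ln2$ of the local moments, which Hartree-Fock theory misses for $\beta U\gg1$.

The agreement extends to the leading correction in the hopping. Let $g(i\omega_n)=(i\omega_n-U^2/4i\omega_n)^{-1}$ be the atomic propagator. For $m=U$, the dependence of $F$ on $h$ is

$$
-2T\sum_n\ln|\det(1-gh)|=T\sum_ng(i\omega_n)^2\,\mathrm{tr}\,h^2+O(h^4).
$$

In the exact expansion the second-order term describes one electron hopping between two independent atoms and back. It equals the same expression $T\sum_ng^2\,\mathrm{tr}\,h^2$. Both potentials are even in $h$, because $\eta h\eta=-h$. At fixed $N$, $T$ and $U$ we therefore have

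$$
0\le F[U,U,0]-\Omega=O(h^4).\tag{22}
$$

### C. Local self-energies

If $\Delta\Sigma_{xy}=\delta_{xy}\Delta\Sigma(\tau)$, the symmetry (2) makes $\Sigma(i\omega_n)=-i\sigma_n$ purely imaginary. The bound then depends on the lattice only through its density of states $\rho(\epsilon)$:

$$
\begin{aligned}
\frac{\Omega}{N}\le\frac{\Omega_0}{N}&-2T\sum_{n\ge0}\int d\epsilon\,\rho(\epsilon)\ln\frac{(\omega_n+\sigma_n)^2+\epsilon^2}{\omega_n^2+\epsilon^2}\\
&+3T\ln\cosh\frac{\beta m}{4}+\frac{3}{2(U^2-V^2)^{1/3}}\int_0^\beta d\tau\,|\Delta\Sigma(\tau)|^{4/3}.
\end{aligned}\tag{23}
$$

This is the counterpart of the $d=\infty$ grand potentials of Ref. [3], but it is a bound in every dimension.

Let $G(\tau)$ be the site-averaged local propagator and $\gamma=-\int_0^\beta G(\tau)\,d\tau$. By (17), a stationary point with $0<V<U$ and $m>0$ obeys

$$
\Delta\Sigma(\tau)=(U^2-V^2)\,G(\tau)^3,\qquad
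\gamma\sqrt{Vm}=2\tanh\frac{\beta m}{4},\qquad
\gamma\,m^{3/2}=8V^{3/2}\int_0^\beta d\tau\,G(\tau)^4 .\tag{24}
$$

The optimum may also lie at $V=0$ or $V=U$.

The restriction to local self-energies does not affect (22). At order $U^2$ it raises the bound by $\frac12U^2\sum_{y\ne x}\int G^0_{xy}(\tau)^4d\tau$ per site. On the infinite hypercubic lattice, $\sum_yG^0_{xy}(\tau)^2\le1$, and each nonzero displacement has at least $2d$ equivalent images. The loss is therefore at most $\beta U^2/4d$, and it vanishes for $d\to\infty$.

## VI. Comparison with the ring-diagram approximation

We now expand in $U$ at fixed $N$ and $T$. For four vertices write

$$
a=K_{12}K_{34},\qquad b=-K_{13}K_{24},\qquad c=K_{14}K_{23},
$$

so that the Pfaffian is $a+b+c$. Below, $\int$ denotes integration over all the vertices that appear. A permutation of the vertices permutes $a$, $b$ and $c$ up to a common sign. The logarithm of (4) is

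$$
\ln\frac{Z}{Z_0}=\frac{U^2}{2}\int K_{12}^4+\frac{U^4}{24}\int\big[(a+b+c)^4-a^4-b^4-c^4\big]+O(U^6).\tag{25}
$$

The square bracket equals four times the sum of the six monomials of type $ac^3$, plus $6(ab+bc+ca)^2$. The six monomials have equal integrals, so the fourth-order term of (25) is

$$
U^4\int ac^3+\frac{U^4}{4}\int(ab+bc+ca)^2 .
$$

Consider the solution of Appendix B. It has $|G_{xy}(\tau)|\le1$, so $\Sigma=O(U^2)$ and $G=G^0+O(U^2)$. When (19) is expanded, the terms of order $U^4$ that are linear in $G-G^0$ cancel. What remains is

$$
-\beta(\Omega_2-\Omega_0)=\frac{U^2}{2}\int K_{12}^4-U^4\int K_{12}K_{23}^3K_{34}K_{41}^3+O(U^6).
$$

The fourth-order term here is $U^4\int ac^3$. Comparing with (25), we find

$$
\Omega_2-\Omega=\frac{TU^4}{4}\int(ab+bc+ca)^2+O(U^6).\tag{26}
$$

The omitted fourth-order skeleton diagrams thus add up to a perfect square, in agreement with (20). Equations (22) and (26) show that $\inf F$ is exact through third order in both limits.

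The ring approximation of Ref. [3] around the Hartree-Fock solution replaces the last term of (19) by

$$
\frac T2\,\mathrm{Tr}\ln(1-U^2\Pi^2),\qquad \Pi_{12}=G_{12}G_{21}.
$$

We keep the nonlocal parts of $\Pi$, so that the second order is exact on a finite lattice as well. For the solution that evolves from $U=0$, the additional term at fourth order is $-\frac14TU^4\int a^2c^2$. After symmetrization,

$$
\Omega_{\rm ring}-\Omega=\frac{TU^4}{4}\int\Big[(ab+bc+ca)^2-\tfrac13\big(a^2b^2+b^2c^2+c^2a^2\big)\Big]+O(U^6).\tag{27}
$$

This coefficient can be negative. Take two sites with hopping $t>0$ and let $T\to0$ in the coefficients of $U^4$. The propagators decay exponentially and all diagrams are connected, so $T\int$ becomes an integral over the three gaps $s_1,s_2,s_3>0$ between the ordered times. There is a factor $24\times16$ for the time orderings and the choices of sites.

For $\tau_i>\tau_j$ we have $K_{ij}=-\frac12\eta_{x_j}e^{-t(\tau_i-\tau_j)}$. For $\tau_1>\tau_2>\tau_3>\tau_4$ this gives

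$$
b=-c,\qquad a^2=\tfrac1{16}e^{-2t(s_1+s_3)},\qquad c^2=\tfrac1{16}e^{-2t(s_1+2s_2+s_3)}.
$$

The integrands in (26) and (27) reduce to $c^4$ and $\frac23(c^4-a^2c^2)$. The integrals of $c^4$ and $a^2c^2$ over the gaps are $2^{-15}t^{-3}$ and $2^{-14}t^{-3}$. The fourth-order errors therefore tend to

$$
\Omega_2-\Omega:\ \ +\frac{3U^4}{1024\,t^3},\qquad\qquad\Omega_{\rm ring}-\Omega:\ \ -\frac{U^4}{512\,t^3}.\tag{28}
$$

As a check, the two parts of the fourth-order term in (25) contribute $4U^4/1024t^3$ and $-3U^4/1024t^3$ to the energy. Their sum agrees with the expansion of the exact ground-state energy $-\sqrt{4t^2+U^2/4}$.

At sufficiently low temperature and then sufficiently small $U$, the ring approximation thus lies below the exact grand potential. The bound (20) does not follow from self-consistency or from the conservation laws, and it cannot be extended to the ring sum in general.

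## VII. Conclusions

We have derived a closed-form grand potential with a dynamical self-energy that bounds the exact one from above for the half-filled bipartite Hubbard model. It improves on the self-consistent ring theories of Ref. [3] in three respects:

1. It is a rigorous bound at every coupling and temperature.
2. It applies in every dimension and admits nonlocal self-energies.
3. Its optimum reproduces the atomic limit with its leading hopping correction, as well as the weak-coupling series through third order.

For this model it shows that a variational principle for the self-energy can give strict upper bounds. It also shows that the self-consistent second-order theory, a standard conserving approximation, is such a bound.

The result has definite limits. The fourth power in (4) requires half filling and real bipartite hopping. The trial self-energies do not break the spin symmetry, so at $T=0$ and large $U$ the antiferromagnetic Hartree-Fock energy is lower than our paramagnetic bound (21). We have identified the theory with a conserving approximation in Baym's sense only for $V=0$. Whether dynamical mean-field theory, or Potthoff's functional itself, gives an upper bound at half filling is not decided here.

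## Appendix A: Interpolation inequality for Pfaffians

We prove (8). Let $B=C+D$ be a complex matrix with the structure described in Sec. III. For $p>0$ define

$$
N_p(B)=\sum_X|\mathrm{Pf}B_X|^p,\qquad
R_p(B)=\prod_b\cosh\big(|I_b|\,|c_b|^{p/2}\big)\exp\Big(\sum_{i<j}|D_{ij}|^p\Big).
$$

We first show that $N_p\le R_p$ for $p=1$ and $p=2$, and then interpolate.

*The block part.* Every even principal submatrix of $\mathrm{sgn}(j-i)$ has Pfaffian 1, as follows by induction from the expansion along the first row. The Pfaffian of $C_X$ factorizes over the blocks up to a sign. Therefore

$$
N_p(C)=\prod_b\sum_{k\ \mathrm{even}}\binom{|I_b|}{k}|c_b|^{pk/2}\le\prod_b\cosh\big(|I_b|\,|c_b|^{p/2}\big).\tag{A1}
$$

*The case $p=1$.* From the definition of the Pfaffian as a sum over pairings,

$$
\mathrm{Pf}B_X=\sum_{Y\subset X}\pm\,\mathrm{Pf}C_Y\,\mathrm{Pf}D_{X\setminus Y}.
$$

Hence $N_1(B)\le N_1(C)N_1(D)$. The same definition gives $N_1(D)\le\prod_{i<j}(1+|D_{ij}|)$. With (A1) we obtain $N_1(B)\le R_1(B)$.

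*The case $p=2$.* Formula (6) with $A=\overline B=-B^\dagger$ gives $N_2(B)^2=\det(1+B^\dagger B)$. Put $M=1+C^\dagger C$. The function $\ln\det$ is concave on positive matrices and so lies below its tangent at $M$:

$$
\ln\det(1+B^\dagger B)\le\ln\det M+\mathrm{tr}\,M^{-1}\big(C^\dagger D+D^\dagger C+D^\dagger D\big).\tag{A2}
$$

The matrices $M^{-1}C^\dagger$ and $CM^{-1}$ have nonzero entries only inside the blocks, where $D$ vanishes. The two terms linear in $D$ are therefore zero. Since $M\ge1$, the last term is at most $\mathrm{tr}\,D^\dagger D=2\sum_{i<j}|D_{ij}|^2$. Thus

$$
N_2(B)\le N_2(C)\exp\Big(\sum_{i<j}|D_{ij}|^2\Big)\le R_2(B).
$$

*Interpolation.* By homogeneity we may assume $\sum_X|a_X|^4=1$. For $0\le\mathrm{Re}\,z\le1$ define

$$
B_{ij}(z)=B_{ij}\,|B_{ij}|^{(1-2z)/3},\qquad a_X(z)=a_X\,|a_X|^{2z-1},
$$

with zero entries left equal to zero. The matrix $B(z)$ is antisymmetric. It keeps the required structure, because all off-diagonal entries within a block have the same modulus. The function

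$$
f(z)=\sum_Xa_X(z)\,\mathrm{Pf}B(z)_X
$$

is entire and bounded in the strip, and $f(\frac12)=\sum_Xa_X\mathrm{Pf}B_X$.

On the line $\mathrm{Re}\,z=0$ we have $|a_X(z)|\le1$ and $|B_{ij}(z)|=|B_{ij}|^{4/3}$. Then $R_1(B(z))=R$, and the case $p=1$ gives $|f(z)|\le R$.

On the line $\mathrm{Re}\,z=1$ we have $\sum_X|a_X(z)|^2=1$ and $|B_{ij}(z)|=|B_{ij}|^{2/3}$. Then $R_2(B(z))=R$, and the Cauchy-Schwarz inequality with the case $p=2$ gives $|f(z)|\le R^{1/2}$.

Hadamard's three-lines theorem now yields $|f(\frac12)|\le R^{1/2}R^{1/4}=R^{3/4}$, which is (8).

## Appendix B: Solutions with the Herglotz property

We show that (18) with $V=m=0$ has an admissible solution with a positive spectral function. The argument is a standard fixed-point argument, of the kind used in Ref. [21] for iterated perturbation theory. It is included to show that (20) is never an empty statement.

Let $\mathcal S$ be the set of measures $\mu$ on the real line, with values in real symmetric positive semidefinite matrices, such that

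$$
\mu(\mathbb R)=1,\qquad\mu(-d\omega)=\eta\,\mu(d\omega)\,\eta,\qquad\int\omega^2\,\mathrm{tr}\,\mu(d\omega)\le\mathrm{tr}\,h^2+\frac{NU^2}{4}.
$$

This set is convex and contains the spectral measure of $h$. It is weakly compact by Prokhorov's theorem.

Put $k_\omega(\tau)=e^{-\omega\tau}/(1+e^{-\beta\omega})$. For $\mu\in\mathcal S$, the kernel $G(\tau)=-\int k_\omega(\tau)\,\mu(d\omega)$, $0<\tau<\beta$, is admissible and has $G_{xx}(0^+)=-\frac12$. Equation (18) gives

$$
\Sigma_{xy}(\tau)=-U^2\int\mu_{xy}(d\omega_1)\,\mu_{xy}(d\omega_2)\,\mu_{xy}(d\omega_3)\;k_{\omega_1}(\tau)\,k_{\omega_2}(\tau)\,k_{-\omega_3}(\tau).
$$

The product of the three functions is a positive multiple of $k_{\omega_1+\omega_2-\omega_3}(\tau)$. Entrywise products of positive semidefinite matrices are positive semidefinite by Schur's theorem. Hence

$$
\Sigma(z)=\int\frac{\nu(d\omega)}{z-\omega}
$$

with a real symmetric positive semidefinite measure $\nu$. The kernel $\Sigma$ obeys (2), and $\mathrm{tr}\,\nu(\mathbb R)=-2\sum_x\Sigma_{xx}(0^+)=NU^2/4$.

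The new propagator $[z-h-\Sigma(z)]^{-1}$ is a block of the resolvent of a self-adjoint operator, obtained by coupling $h$ to a bath with spectral measure $\nu$. Its spectral measure $\mu'$ is therefore positive, with total weight 1 and second moment $h^2+\nu(\mathbb R)$. It is real symmetric and inherits the electron-hole symmetry. Thus $\mu'\in\mathcal S$.

The map $\mu\mapsto\mu'$ is continuous. Weak convergence of $\mu$ implies bounded pointwise convergence of $G(\tau)$ and $\Sigma(\tau)$, and hence convergence of the new propagator at all Matsubara frequencies. These values determine $\mu'$, since the function is bounded and analytic for $\mathrm{Im}\,z>\pi T/2$ and the Matsubara points violate the Blaschke condition. Compactness of $\mathcal S$ then gives weak convergence of $\mu'$.

The Schauder-Tychonoff theorem provides a fixed point, which is the required solution.

## References

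[1] V. Bach, E. H. Lieb and J. P. Solovej, J. Stat. Phys. **76**, 3 (1994).

[2] V. Janiš and D. Vollhardt, Z. Phys. B **91**, 317 (1993).

[3] V. Janiš and J. Schlipf, *Linked cluster expansion around mean-field theories of interacting electrons*, arXiv:cond-mat/9507035.

[4] G. Baym, Phys. Rev. **127**, 1391 (1962).

[5] N. E. Bickers and D. J. Scalapino, Ann. Phys. (N.Y.) **193**, 206 (1989).

[6] A. Georges, G. Kotliar, W. Krauth and M. J. Rozenberg, Rev. Mod. Phys. **68**, 13 (1996).

[7] M. Potthoff, *Self-energy-functional theory*, arXiv:1108.2183.

[8] R. Chitra and G. Kotliar, Phys. Rev. B **63**, 115110 (2001).

[9] A. H. Nevidomskyy, D. Sénéchal and A.-M. S. Tremblay, arXiv:0707.0869.

[10] M. Potthoff, *Dynamical variational principles for strongly correlated electron systems*, arXiv:cond-mat/0503715, Sec. 4.

[11] R. P. Feynman, Phys. Rev. **97**, 660 (1955).

[12] A. Giuliani, arXiv:math-ph/0611034; C. Hainzl, M. Porta and F. Rexze, arXiv:1806.11411.

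[13] K. Yosida and K. Yamada, Prog. Theor. Phys. Suppl. **46**, 244 (1970); G.-M. Zhang and A. C. Hewson, arXiv:cond-mat/9604048.

[14] E. F. Huffman and S. Chandrasekharan, Phys. Rev. B **89**, 111101 (2014).

[15] E. Carlen, E. H. Lieb and M. Loss, *An inequality of Hadamard type for permanents*, arXiv:math/0508096.

[16] J. R. Stembridge, Adv. Math. **83**, 96 (1990); M. Ishikawa and M. Wakayama, Linear Multilinear Algebra **39**, 285 (1995).

[17] B. Simon, *Trace Ideals and Their Applications*, 2nd ed. (AMS, Providence, 2005), Chap. 3.

[18] E. Müller-Hartmann, Z. Phys. B **76**, 211 (1989).

[19] S. Sachdev and J. Ye, Phys. Rev. Lett. **70**, 3339 (1993); Y. He, *Free energy and spectral edge of the SYK model*, arXiv:2607.18998.

[20] J. Hubbard, Proc. R. Soc. London A **276**, 238 (1963).

[21] É. Cancès, A. Kirsch and S. Perrin-Roussel, *A mathematical analysis of IPT-DMFT*, arXiv:2406.03384.
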